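# Optimal lattice approximation of stochastic heat equations with multiplicative Riesz noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foondun, Joseph and Li approximated the fractional stochastic heat equation with noise covariance $|x|^{-\beta}$ by interacting diffusions on $\epsilon\mathbb Z^d$. Their strong order is at most $\eta=(\alpha-\beta)/2$, the spatial Hölder exponent of the solution. We show that an explicit correction, using one extra Gaussian variable per site, raises the order to $\min\{\alpha-\beta,\ (\alpha+d)/2-\beta\}$, with a logarithmic factor when $d=\alpha$. This holds when $\sigma'$ is Lipschitz and the initial data are Hölder continuous, and it doubles the order when $d\ge\alpha$. We prove a matching lower bound, logarithm included. For merely Lipschitz $\sigma$ and bounded data, we find the exact asymptotic size and the limit law of the uncorrected error.

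## 1. Setting and results

### 1.1 The equation and the lattice system

Let $0<\alpha\le2$, $\nu>0$ and $0<\beta<\min(\alpha,d)$. Consider
$$\partial_tu=-\nu(-\Delta)^{\alpha/2}u+\sigma(u)\dot F\qquad\text{on }\mathbb R^d .$$
Here $\sigma$ is Lipschitz and $u_0$ is deterministic, bounded and measurable. The Gaussian noise $\dot F$ is white in time and has spatial covariance $|x-y|^{-\beta}$. Put
$$\eta=\frac{\alpha-\beta}2,\qquad \kappa=\frac{d-\beta}2 .$$
Note that $0<\eta<\alpha/2\le1$. Let $\mathcal H$ be the Hilbert space of the noise, with norm
$$\|g\|_{\mathcal H}^2=\iint \frac{g(y)g(z)}{|y-z|^{\beta}}\,dy\,dz=c_{d,\beta}\int|\hat g(\xi)|^2|\xi|^{-2\kappa}\,d\xi .$$
Let $p_t$ be the density with Fourier transform $e^{-\nu t|\xi|^\alpha}$, and let $P_t$ be convolution with $p_t$. The mild solution [5] satisfies
$$u_t=P_tu_0+\mathcal I[\sigma(u)]_t,\qquad \mathcal I[G]_t(x):=\int_0^t\!\!\int p_{t-s}(x-y)G_s(y)\,F(ds,dy).$$

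For $0<\epsilon\le1$, the *cells* are the cubes $x+[-\epsilon/2,\epsilon/2)^d$ with $x\in\epsilon\mathbb Z^d$. Write $\bar y$ for the centre of the cell containing $y$. Let $B_t(x)$ be the integral of the noise over $[0,t]\times(\text{cell of }x)$.

Let $X$ be a continuous-time random walk on $\mathbb Z^d$ with $Ee^{iz\cdot X_t}=e^{-t\psi(z)}$, and let $\mathscr L^\epsilon$ be the generator of $\epsilon X_{t/\epsilon^\alpha}$. The lattice system of [7] is
$$dU_t(x)=\mathscr L^\epsilon U_t(x)\,dt+\epsilon^{-d}\sigma(U_t(x))\,dB_t(x),\qquad x\in\epsilon\mathbb Z^d,$$
started from the cell averages of $u_0$. Picard iteration gives a unique solution with bounded moments [7, §2]. It is measurable with respect to the $\sigma$-field $\mathcal B_\epsilon$ generated by all the $B_s(x)$. We extend $U$ to be constant on cells.

**Hypothesis $(W_a)$**, for $0<a\le2$. Outside $2\pi\mathbb Z^d$, the function $\psi$ is $C^{d+2}$ and $\operatorname{Re}\psi>0$. On $[-\pi,\pi]^d\setminus\{0\}$,
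$$|\partial_i^k(\psi(z)-\nu|z|^\alpha)|\le C|z|^{\alpha+a-k}\qquad(0\le k\le d+2,\ 1\le i\le d).$$

Assumptions 1.1 and 1.2 of [7] imply $(W_a)$, and $(W_a)$ implies $(W_{a'})$ for $a'<a$.

**For every $\alpha$ there is a walk satisfying $(W_2)$.** Take
$$\psi=\nu\,(2d(1-\phi))^{\alpha/2},\qquad \phi(z)=d^{-1}\textstyle\sum_i\cos z_i .$$
The power series of $1-(1-\phi)^{\alpha/2}$ in $\phi$ has nonnegative coefficients summing to one, so $\psi$ is the exponent of a walk. On $[-\pi,\pi]^d$ we have $2d(1-\phi)=|z|^2(1+g)$ with $1+g\ge4/\pi^2$ and $|\partial_i^kg|\le C|z|^{2-k}$. This gives $(W_2)$. For $\alpha=2$ it is the nearest-neighbour walk.

Define
$$q_t(x,y)=\epsilon^{-d}\,\mathbb P(\bar x+\epsilon X_{t/\epsilon^\alpha}=\bar y),\qquad k_t(x,y)=p_t(x-y)-q_t(x,y).$$
Let $Q_t$ and $K_t=P_t-Q_t$ be the corresponding integral operators. Then
$$U_t(x)=Q_tu_0(x)+\int_0^t\!\!\int q_{t-s}(x,y)\sigma(U_s(y))\,F(ds,dy).$$
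Our **corrected approximation** is
$$\widehat U_t(x)=U_t(x)+\sigma(U_t(x))\,\zeta_t(x),\qquad \zeta_t(x)=\int_0^t\!\!\int k_{t-s}(x,y)\,F(ds,dy).$$
The Gaussian field $\zeta$ is the lattice error for $\sigma\equiv1$, $u_0\equiv0$. It depends on neither $\sigma$ nor $u_0$, and it is needed only at the output time.

### 1.2 Previous results

Write $\|\cdot\|_m$ for the $L^m(\Omega)$ norm. The main theorem of Foondun, Joseph and Li [7, Theorem 1.3] states that, for fixed $t>0$ and $x\in\epsilon\mathbb Z^d$,
$$\|u_t(x)-U_t(x)\|_m\lesssim\epsilon^{\min(a,\eta)} .$$
It extends the white-noise result of [13]. To my knowledge, no order above $\eta$ has been proved for this equation. The closest work is as follows.

- Chen and Kim [4] prove convergence of lattice approximations for $\alpha=2$ with more general noise and initial data. Their aim is comparison theorems rather than rates.
- For Riesz noise and $\alpha=2$ on a cube, Millet and Morien [14] and Bréhier, Cohen, Quer-Sardanyons and Ulander [3] obtain orders limited by the Hölder exponents of the solution.
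- For multiplicative space-time white noise, Davie and Gaines [6] prove that the standard order cannot be improved by any choice of linear functionals of the noise.
- Anzeletti, Gerencsér and Kremp [1] recently gave the first scheme whose spatial order exceeds the spatial regularity. Their noise is *additive* space-time white noise, and the nonlinearity is in the drift. Better orders in negative norms were known for additive noise [10].
- Hong, Jin and Wang [11] find limit laws for time-discretisation errors with trace-class multiplicative noise. Their normalised spatial Galerkin error has limit zero.

### 1.3 New results

Set $\rho=\eta+\min(\eta,\kappa)$, so that $\eta<\rho<2$. For $0<\epsilon\le1$ put
$$r(\epsilon)=\begin{cases}\epsilon^{\alpha-\beta},&d>\alpha,\\ \epsilon^{\alpha-\beta}\sqrt{\log(e/\epsilon)},&d=\alpha,\\ \epsilon^{(\alpha+d)/2-\beta},&d<\alpha.\end{cases}$$
Thus $r(\epsilon)=\epsilon^\rho$, apart from the logarithm.

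**Theorem 1 (higher order).** Suppose that $\sigma'$ exists and is Lipschitz, and that $u_0$ is $\eta$-Hölder. Assume $(W_a)$ with $a>\eta$ and $a\ne\rho$, and put $\delta=r(\epsilon)+\epsilon^a$. Let $m\ge2$ and $0<t_0<T$. Then, uniformly in $\epsilon\le1$, $t\in[t_0,T]$ and $x\in\epsilon\mathbb Z^d$:

(a) $\|u_t(x)-\widehat U_t(x)\|_m\lesssim\delta$.

(b) $\big\|\int\phi\,(u_t-U_t)\,dy\big\|_m\lesssim\delta$ for each $\phi\in L^1$ with $\|\phi(\cdot+z)-\phi\|_{L^1}\lesssim|z|^\eta$.

(c) $|E\varphi(u_t(x))-E\varphi(U_t(x))|\lesssim\delta$ for each $\varphi\in C^2$ with $\varphi''$ of polynomial growth.

For the walk exhibited above, $\delta\le2r(\epsilon)$. For the ordinary Laplacian, the order therefore rises from $1-\beta/2$ to $3/2-\beta$ when $d=1$, and to $2-\beta$ when $d\ge2$ (with the logarithm if $d=2$). Parts (b) and (c) show that spatial averages and moments attain the higher order without any correction.

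The next theorem concerns arbitrary methods that use $N$ Brownian motions and $N$ further Gaussian variables per site. Given $\phi_1,\dots,\phi_N\in\mathcal H$ and $g_1,\dots,g_N\in L^2(\mathbb R_+;\mathcal H)$, let $\mathcal G$ be generated by the Wiener integrals
$$F\big(1_{[0,s]}\otimes\phi_i(\cdot-x)\big),\qquad F\big(g_i(\cdot,\cdot-x)\big)\qquad(s\ge0,\ x\in\epsilon\mathbb Z^d,\ i\le N).\tag{1}$$
The functions may depend on $\epsilon$ and $t$. The lattice values of $\widehat U_t$ use information of this form with $N=1$.

**Theorem 2 (optimality).** Let $\sigma(v)=v$ and $u_0\equiv1$. For each $t>0$ and $N\ge1$ there are $c,\epsilon_0>0$ such that
$$\|u_t(0)-Y\|_2\ge c\,r(\epsilon)$$
for all $\epsilon\le\epsilon_0$, all choices of $\phi_i,g_i$, and all $\mathcal G$-measurable $Y$. If every $g_i$ is zero, then $\|u_t(0)-Y\|_2\ge c\,\epsilon^\eta$.

So $r(\epsilon)$ is the optimal error in this class, and Brownian motions alone cannot beat the order $\eta$.

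The last theorem needs no extra regularity. Let $k^1$ be the kernel $k$ for $\epsilon=1$, and let $\mathcal S\subset\mathcal H$ be the closed span of the indicators of unit cells. Define the $\mathbb Z^d$-periodic functions
$$c(\theta)^2=\int_0^\infty\|k^1_s(\theta,\cdot)\|_{\mathcal H}^2\,ds,\qquad c_*(\theta)^2=\int_0^\infty\operatorname{dist}_{\mathcal H}\big(p_s(\theta-\cdot),\mathcal S\big)^2ds .$$

**Theorem 3 (exact error).** Let $\sigma$ be Lipschitz and $u_0$ bounded, and assume $(W_a)$ with $a>\eta$. Then $\inf c_*>0$, $c_*\le c$ and $\sup c<\infty$. For fixed $t>0$ and $x\in\mathbb R^d$, as $\epsilon\to0$:

(a) $\|u_t(x)-\widehat U_t(x)\|_m=o(\epsilon^\eta)$ for every $m\ge2$.

(b) With $Z$ a standard normal variable independent of $u$,
$$\frac{u_t(x)-U_t(x)}{c(x/\epsilon)\,\epsilon^\eta}\longrightarrow\sigma(u_t(x))\,Z\quad\text{in law and with all moments.}$$

(c) $\|u_t(x)-E[u_t(x)\mid\mathcal B_\epsilon]\|_2=\big(c_*(x/\epsilon)\,\|\sigma(u_t(x))\|_2+o(1)\big)\epsilon^\eta$.

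As in [7], time is not discretised. Theorem 2 covers the non-adaptive, translation-invariant information (1); no claim is made about other kinds of information.

**Method and credit.** The leading error has size $\epsilon^\eta$, but it oscillates on scale $\epsilon$. The norm of $\mathcal H$ is a negative Sobolev norm, so oscillations are damped when they are fed back through the noise. Lemmas 6 and 7 quantify this effect, which is absent for white noise.

Exact grid samples of the linear solution are used in [1]. Freezing $\sigma(u)$ on small scales is the local linearisation of [8, 15]. Lemma 2 is a version of the local limit theorem of [7], extended to $a\le2$. The lower bound is in the spirit of [6], and Lemma 8 uses the method of Fournier and Printems [9].

## 2. Kernel estimates

### Conventions

Except in Section 5, we assume $(W_a)$ with $a>\eta$ and $a\neq\rho$. We treat two cases together:

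- **(H)** $u_0$ is bounded and $\eta$-Hölder. Put $\omega(t)=1$.
- **(B)** $u_0$ is bounded and $a\le1$. Put $\omega(t)=t^{-\eta/\alpha}$.

Theorem 3 reduces to (B) by decreasing $a$. Call $x$ *admissible* if $x\in\epsilon\mathbb Z^d$ or if $a\le1$.

Implicit constants may depend on $m\ge2$, $T$ and the data, but not on $\epsilon$ or on spatial points. We take predictable versions of all adapted fields.

Put
$$\gamma=\min(\kappa,1),\qquad b=\min(a,1+\eta,1+\kappa)>\eta,\qquad\vartheta(\ell)=\ell^\eta(\epsilon/\ell)^b .$$
The function $\vartheta$ is decreasing and $\vartheta(\epsilon)=\epsilon^\eta$. Let $w(\ell)=r(\ell)/\ell^\eta$ for $\ell\le1$, and $w(\ell)=1$ for $\ell>1$. Then
$$(1\wedge\ell)^\eta\le w(\ell),\qquad w(\lambda\ell)\lesssim(1+\lambda)^\eta w(\ell)\qquad(\lambda,\ell>0).\tag{2}$$
The substitution $s=L^\alpha$ turns $s^{-\beta/\alpha}ds$ into $\alpha L^{2\eta-1}dL$. Hence
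$$\int_0^{\ell^\alpha}s^{-\beta/\alpha}ds\lesssim\ell^{2\eta},\qquad\int_{\ell^\alpha}^\infty\Big(\frac\epsilon{s^{1/\alpha}}\Big)^{2b}s^{-\beta/\alpha}ds\lesssim\vartheta(\ell)^2,\tag{3}$$
$$\int_0^T\Big(1\wedge\frac\ell{s^{1/\alpha}}\Big)^{2\gamma}s^{-\beta/\alpha}ds\lesssim w(\ell)^2.\tag{4}$$
The cases $\gamma>\eta$, $\gamma=\eta$ and $\gamma<\eta$ in (4) are the three cases in the definition of $r$.

Let $h_j=2^j\epsilon^\alpha$ and $\ell_j=h_j^{1/\alpha}$ for $j\ge0$. For every fixed $C$,
$$\sum_{j:\ \ell_j\le C}w(\ell_j)\vartheta(\ell_j)\lesssim\delta:=r(\epsilon)+\epsilon^a.\tag{5}$$
Indeed, the terms with $\ell_j\le1$ equal $(\epsilon/\ell_j)^br(\ell_j)$. If $a>\rho$, then $b>\rho$ and $r(\ell_j)\le(\ell_j/\epsilon)^\rho r(\epsilon)$, so they sum to $O(r(\epsilon))$. If $a<\rho$, then $b=a$ and they sum to $O(\epsilon^a)$. The boundedly many remaining terms are $O(\epsilon^b)=O(\delta)$.

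For a random function $G$ on $\mathbb R^d$, write $[G]_m=\big\|\,\|G\|_{\mathcal H}\big\|_m$. The Burkholder, Minkowski and Cauchy–Schwarz inequalities give
$$\Big\|\int_I\!\int G_s(y)F(ds,dy)\Big\|_m^2\lesssim\int_I[G_s]_m^2\,ds\le\int_I\big\|\,y\mapsto\|G_s(y)\|_m\big\|_{\mathcal H}^2\,ds.\tag{6}$$
All stochastic integrals below are estimated by (6).

Finally, set
$$\Phi_\ell(y)=\ell^{-d}(1+|y|/\ell)^{-d-\alpha},\qquad\Psi_\ell(y)=\ell^{-d}(1+|y|/\ell)^{-d-\alpha/2}.$$
Then $(1+|y|/\ell)^\eta\,\Phi_\ell(y)\le\Psi_\ell(y)$. With $\ell=t^{1/\alpha}$,
$$|\nabla^jp_t|\lesssim\ell^{-j}\Phi_\ell\quad(j=0,1,2),\qquad|\partial_tp_t|\lesssim t^{-1}\Phi_\ell.\tag{7}$$
These standard bounds follow from scaling, the estimate $p_1\lesssim\Phi_1$ in every dimension [2], and the identity $\nabla p_1^{(d)}(y)=-2\pi y\,p_1^{(d+2)}(|y|)$ between the radial densities in dimensions $d$ and $d+2$.

### Three lemmas

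**Lemma 1.** Suppose $\|G(y)\|_m\le\Psi_\ell(y-x)$ for all $y$. Then:

(i) $[G]_m\lesssim\ell^{-\beta/2}$.

(ii) $[G-G(\cdot+z)]_m\lesssim(|z|/\ell)^\gamma\ell^{-\beta/2}$.

(iii) If $G$ has mean zero on every cell, then $[G]_m\lesssim(\epsilon/\ell)^\gamma\ell^{-\beta/2}$.

*Proof.* Let $S=\|G\|_{L^1}+\ell^{d/2}\|G\|_{L^2}$. Minkowski's inequality gives $\|S\|_m\lesssim1$. Use $|\hat G|\le\|G\|_{L^1}$ on $|\xi|\le1/\ell$ and Plancherel's theorem on the complement. For $0\le\theta\le\kappa$ this gives
$$\int|\hat G|^2|\xi|^{2\theta-2\kappa}d\xi\lesssim\ell^{-2\theta-\beta}S^2 .$$
Taking $\theta=0$ proves (i). Taking $\theta=\gamma$ and using $|e^{iz\cdot\xi}-1|\le2(|z||\xi|)^\gamma$ proves (ii).

In case (iii),
$$|\hat G(\xi)|=\Big|\int G(y)(e^{-i\xi\cdot y}-e^{-i\xi\cdot\bar y})\,dy\Big|\lesssim(\epsilon|\xi|)^\gamma S,$$
which handles $|\xi|\le1/\ell$. For the other frequencies, the Poincaré inequality on cells gives $|\int G\phi|\lesssim\epsilon\|G\|_{L^2}\|\nabla\phi\|_{L^2}$ for $\phi\in H^1$. Choosing $\hat\phi=\hat G|\xi|^{-2}1_{|\xi|>1/\ell}$ yields
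$$\int_{|\xi|>1/\ell}|\hat G|^2|\xi|^{-2}d\xi\lesssim\epsilon^2\|G\|_{L^2}^2 .$$
By Hölder's inequality,
$$\int_{|\xi|>1/\ell}|\hat G|^2|\xi|^{-2\kappa}d\xi\le\ell^{2\kappa-2\gamma}\int_{|\xi|>1/\ell}|\hat G|^2|\xi|^{-2\gamma}d\xi\lesssim(\epsilon/\ell)^{2\gamma}\ell^{-\beta}S^2.\qquad\square$$

Let $k_t^\flat(x,\cdot)$ be the cellwise average of $k_t(x,\cdot)$, and put $k_t^\circ=k_t-k_t^\flat$.

**Lemma 2.** Let $t>0$ and $\ell=t^{1/\alpha}$. Then $q_t(x,y)\lesssim\Phi_{\ell\vee\epsilon}(x-y)$. If $\ell\ge\epsilon$ and $x$ is admissible, then
$$|k_t^\circ(x,y)|\lesssim(\epsilon/\ell)\,\Phi_\ell(x-y),\qquad|k_t^\flat(x,y)|\lesssim(\epsilon/\ell)^a\,\Phi_\ell(x-y).$$

*Proof.* By scaling we may take $\epsilon=1$. We first prove
$$|\mathbb P(X_t=n)-p_t(n)|\lesssim\ell^{-a}\Phi_\ell(n)\qquad(t\ge1,\ n\in\mathbb Z^d).\tag{8}$$
Put $\psi_0=\nu|z|^\alpha$. Up to the factor $(2\pi)^{-d}$, the difference in (8) is
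$$\int_{[-\pi,\pi]^d}e^{-in\cdot z}e^{-t\psi}\,dz-\int_{\mathbb R^d}e^{-in\cdot z}e^{-t\psi_0}\,dz .$$
By $(W_a)$, $\operatorname{Re}\psi\ge c|z|^\alpha$ on the cube. Let $\chi$ be smooth, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$.

In the two integrals with the factor $1-\chi$, integrate by parts $d+2$ times in a direction where $|n_i|$ is largest (if $n\neq0$). Periodicity and decay remove the boundary terms. These parts are $O(e^{-ct}(1+|n|)^{-d-2})$, which suffices.

For the part with the factor $\chi$, write
$$e^{-t\psi}-e^{-t\psi_0}=-t(\psi-\psi_0)\int_0^1e^{-t(\theta\psi+(1-\theta)\psi_0)}d\theta .$$
Its derivatives $\partial_i^k$, for $k\le d+2$, are $O(t|z|^{\alpha+a-k}e^{-ct|z|^\alpha})$. Decompose $\chi$ into the pieces $\chi(Lz)-\chi(2Lz)$, $L=1,2,4,\dots$, and put $\lambda=\ell/L$. After integration by parts, piece $L$ contributes at most a constant times
$$tL^{-d-\alpha-a}e^{-c\lambda^\alpha}(1+|n|/L)^{-d-2}\le\ell^{-a}\Phi_\ell(n)\,\lambda^a(1\vee\lambda)^{d+\alpha}e^{-c\lambda^\alpha}.$$
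Summing over $L$ proves (8).

The bound on $q_t$ follows for $t\ge1$. For $t<1$, requiring that no jump occurs in $(t,1]$ gives $\mathbb P(X_t=n)\lesssim\mathbb P(X_1=n)$.

Since $q_t(x,\cdot)$ is constant on cells, the bound on $k^\circ$ follows from (7). For a lattice point $x$, the average of $p_t(x-\cdot)$ over the cell of $y$ differs from $p_t(x-\bar y)$ by $O(\ell^{-2}\Phi_\ell(x-y))$, because the linear Taylor term averages to zero. Together with (8), this bounds $k^\flat$. Moving $x$ within its cell costs $O(\ell^{-1}\Phi_\ell(x-y))$, which is allowed when $a\le1$. $\square$

**Lemma 3.** Let $x$ be admissible, $t>0$, $\ell=t^{1/\alpha}$ and $L=\ell\vee\epsilon$.

(i) If $H$ is constant on cells and $\|H(y)\|_m\le(1+|y-x|/L)^\eta$, then
$$[k_t(x,\cdot)H]_m\lesssim(\epsilon/L)^b\,\ell^{-\beta/2}.$$

(ii) If $\|v(y)-v(y')\|_m\le(\epsilon+|y-y'|)^\eta$ for all $y,y'$, then $\|K_tv(x)\|_m\lesssim\vartheta(L)$.

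(iii) $|K_tu_0(x)|\lesssim\omega(t)\vartheta(L)$.

*Proof.* Suppose $\ell<\epsilon$. Then $|k_t(x,y)|\lesssim(\Phi_\ell+\Phi_\epsilon)(x-y)$. Part (i) follows from Lemma 1(i), and (ii) follows from $K_t1=0$.

Suppose $\ell\ge\epsilon$. The function $k^\circ_tH$ has mean zero on cells. Lemmas 1 and 2 give
$$[k_t^\circ H]_m\lesssim(\epsilon/\ell)^{1+\gamma}\ell^{-\beta/2},\qquad[k_t^\flat H]_m\lesssim(\epsilon/\ell)^a\ell^{-\beta/2},$$
which proves (i). For (ii), write
$$K_tv(x)=\int k_t^\circ(x,y)(v(y)-v(\bar y))\,dy+\int k_t^\flat(x,y)(v(y)-v(x))\,dy .$$
Its norm is $\lesssim(\epsilon/\ell)\epsilon^\eta+(\epsilon/\ell)^a\ell^\eta\lesssim\vartheta(\ell)$.

In case (H), (iii) follows from (ii). In case (B) we have $b=a$, and $|K_tu_0|\lesssim(\epsilon/L)^a\le\omega(t)\vartheta(L)$. $\square$

## 3. Structure of the error

Let $\mathcal N[H]_t(x)=\int_0^t\int k_{t-s}(x,y)H_s(y)F(ds,dy)$, so that $\zeta=\mathcal N[1]$. Subtracting the two mild equations gives
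$$u-U=M+R,\qquad M_t=K_tu_0+\mathcal N[\sigma(U)]_t,\qquad R=\mathcal I[\sigma(u)-\sigma(U)].\tag{9}$$

We use the weakly singular Gronwall lemma: a bounded $g\ge0$ with $g(t)\le C_0+C\int_0^t(t-s)^{-\beta/\alpha}g(s)\,ds$ on $[0,T]$ satisfies $g\lesssim C_0$. By Lemmas 1 and 2, both $p_s$ and $q_s(x,\cdot)$ have squared $\mathcal H$-norm $O(s^{-\beta/\alpha})$. Hence all moments of $u$ and $U$ are bounded on $[0,T]\times\mathbb R^d$, uniformly in $\epsilon$.

**Lemma 4.** Let $0\le s\le t\le T$, $t>0$, $x,y\in\mathbb R^d$ and $\lambda=|x-y|+(t-s)^{1/\alpha}$. Then
$$\|u_t(x)-u_s(y)\|_m\lesssim\omega(t)\lambda^\eta,\tag{10}$$
$$\|M_t(x)\|_m\lesssim\omega(t)\epsilon^\eta,\qquad\|\zeta_t(x)\|_m+\|R_t(x)\|_m\lesssim\epsilon^\eta,\tag{11}$$
$$\|U_t(x)-U_s(y)\|_m\lesssim\omega(t)(\epsilon+\lambda)^\eta.\tag{12}$$

*Proof.* For $v=L^\alpha\ge\lambda^\alpha$, (7) gives
$$|p_{v+t-s}(x-z)-p_v(y-z)|\lesssim(\lambda/L)^{1\wedge\alpha}\Phi_L(x-z).$$
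Since $\eta<1\wedge\alpha$, Lemma 1(i) shows that the noise before time $s-\lambda^\alpha$ contributes $O(\lambda^\eta)$ to (10). The rest of each stochastic integral covers a time interval of length at most $2\lambda^\alpha$, and is $O(\lambda^\eta)$ by (3).

In case (H), the deterministic parts differ by at most a constant times $|x-y|^\eta+\int p_{t-s}(z)|z|^\eta dz\lesssim\lambda^\eta$. In case (B), use the kernel bound above with $v=s$ if $\lambda^\alpha\le t/2$. Otherwise $\omega(t)\lambda^\eta\gtrsim1$, and boundedness suffices. This proves (10).

Apply Lemma 3 with $a$ replaced by $a\wedge1$, so that every $x$ is admissible. Together with (3), it gives the bounds on $M$ and $\zeta$. Then $g(t)=\sup_x\|R_t(x)\|_m^2$ satisfies
$$g(t)\lesssim\int_0^t(t-s)^{-\beta/\alpha}\big(\epsilon^{2\eta}\omega(s)^2+g(s)\big)ds .$$
Because $2\eta+\beta=\alpha$, we have
$$\sup_{t\le T}\int_0^t(t-s)^{-\beta/\alpha}\omega(s)^2ds<\infty.\tag{13}$$
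Gronwall's lemma completes the proof of (11).

Estimate (12) follows from (9)–(11), except in case (B) with $s<t/2$. There $\omega(t)\lambda^\eta\gtrsim1$, and the moment bounds suffice. $\square$

**Lemma 5 (freezing the coefficient).** Let $H$ be predictable and constant on cells. Suppose it has bounded moments and satisfies (12) in place of $U$, for every $m$. Then, for admissible $x$ and $0<t\le T$,
$$\|\mathcal N[H]_t(x)-H_t(x)\zeta_t(x)\|_m\lesssim\omega(t)\,\delta .$$

*Proof.* Partition $[0,t]$ into $I_0=\{t-s\le h_0\}$ and $I_j=\{h_{j-1}<t-s\le h_j\}$, $j\ge1$. Put $t_j=(t-h_j)_+$, and let $\zeta^j$ be the part of $\zeta_t(x)$ coming from $I_j$. Since $H_{t_j}(x)$ is known at time $t_j$, the contribution of $I_j$ to the difference is
$$\int_{I_j}\!\int k_{t-s}(x,y)\big(H_s(y)-H_{t_j}(x)\big)F(ds,dy)+\big(H_{t_j}(x)-H_t(x)\big)\zeta^j .$$
For $s\in[t_j,t]$, comparing both values with $H_t(x)$ gives
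$$\|H_s(y)-H_{t_j}(x)\|_{2m}\lesssim\omega(t)\,\ell_j^\eta(1+|x-y|/\ell_j)^\eta .$$
Lemma 3(i) and (3) now show that the first term is $O(\omega(t)\ell_j^\eta\vartheta(\ell_j))$ in $L^m$. They also give $\|\zeta^j\|_{2m}\lesssim\vartheta(\ell_j)$, so the second term has the same bound by Hölder's inequality. Only indices with $\ell_j\lesssim1$ occur. Sum using (2) and (5). $\square$

The next lemma shows that smoothing makes $M$ much smaller than $\epsilon^\eta$.

**Lemma 6 (the leading error oscillates).** For $\epsilon\le\ell\le1$, $0<t\le T$ and all $x\in\mathbb R^d$,
$$\|P_{\ell^\alpha}M_t(x)\|_m\lesssim\omega(t)\vartheta(\ell).$$

*Proof.* Put $h=\ell^\alpha$ and $V_t=P_tu_0+\mathcal I[\sigma(U)]_t$. Then $M=V-U$, so
$$P_hM_t=(P_hV_t-Q_hU_t)-K_hU_t.$$
The semigroup properties and the stochastic Fubini theorem give
$$P_hM_t(x)=K_{t+h}u_0(x)+\int_0^t\!\!\int k_{t+h-s}(x,y)\sigma(U_s(y))F(ds,dy)-K_hU_t(x).$$
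Let $x$ be a lattice point. Each of the three terms is $O(\omega(t)\vartheta(\ell))$ in $L^m$. For the first, use Lemma 3(iii) and the monotonicity of $\omega$ and $\vartheta$. For the second, use Lemma 3(i) and (3). For the third, use Lemma 3(ii) and (12).

For general $x$, (7) and (11) give
$$\|P_hM_t(x)-P_hM_t(\bar x)\|_m\lesssim(\epsilon/\ell)\,\omega(t)\epsilon^\eta\le\omega(t)\vartheta(\ell),$$
because $b\le1+\eta$. $\square$

Let $J$ be the largest index with $\ell_J\le1$. Since $h_{j+1}=2h_j$, we have the telescoping identity
$$M=(1-P_{h_0})M+\sum_{j=0}^{J-1}(1-P_{h_j})P_{h_j}M+P_{h_J}M.\tag{14}$$

**Lemma 7 (the noise damps oscillations).** Let $A$ be predictable, with $\|A_s(y)\|_{2m}\lesssim1$ and $\|A_s(y)-A_s(y')\|_{2m}\lesssim|y-y'|^\eta$ for $s\le T$. Then
$$\sup_{t\le T,\ x}\big\|\mathcal I[A\,\omega^{-1}M]_t(x)\big\|_m\lesssim\delta .$$

*Proof.* Let $G$ be predictable with $\|G_s(y)\|_{2m}\le1$. We first show that
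$$\|\mathcal I[A\,(1-P_{\ell^\alpha})G]_t(x)\|_m\lesssim w(\ell)\qquad(0<\ell\le1).\tag{15}$$
Write $f^z=f(\cdot+z)$. Fix $s<t$, and put $g=p_{t-s}(x-\cdot)$ and $L=(t-s)^{1/\alpha}$. Suppressing $s$,
$$gA(G-G^z)=\big(gAG-(gAG)^z\big)+(g^z-g)A^zG^z+g(A^z-A)G^z .$$
If $|z|\le L$, apply Lemma 1(ii) to the first term, and apply (7) and Lemma 1(i) to the other two. If $|z|>L$, apply Lemma 1(i) directly to the left side. In both cases,
$$[gA(G-G^z)]_m\lesssim\Big(\big(1\wedge\tfrac{|z|}L\big)^\gamma+(1\wedge|z|)^\eta\Big)L^{-\beta/2}.$$
By (2), (4) and (6), $\|\mathcal I[A(G-G^z)]_t(x)\|_m\lesssim w(|z|)$.

Now $(1-P_{\ell^\alpha})G=\int p_{\ell^\alpha}(z)(G-G^z)\,dz$. By stochastic Fubini and (2), the left side of (15) is at most a constant times
$$\int p_1(z)\,w(\ell|z|)\,dz\lesssim w(\ell)\int p_1(z)(1+|z|)^\eta dz\lesssim w(\ell).$$
This proves (15).

Divide (14) by $\omega$. Apply (15) to every term except the last, using (11) and Lemma 6 to normalise. The last term contributes $O(\vartheta(\ell_J))$ by Lemmas 1(i) and 6, and $w(\ell_J)\gtrsim1$. The total is $O\big(\sum_{j\le J}w(\ell_j)\vartheta(\ell_j)\big)$, which is $O(\delta)$ by (5). $\square$

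## 4. Proof of Theorem 1

We are in case (H), so $\omega=1$. By Taylor's formula and (9),
$$|\sigma(u)-\sigma(U)-\sigma'(u)M|\lesssim|R|+|u-U|^2 .$$
By (11), the last term has $L^m$ norm $O(\epsilon^{2\eta})$, and $\epsilon^{2\eta}\le\delta$. By (10), Lemma 7 applies to $A=\sigma'(u)$. Thus $g(t)=\sup_x\|R_t(x)\|_m^2$ satisfies
$$g(t)\lesssim\delta^2+\int_0^t(t-s)^{-\beta/\alpha}g(s)\,ds .$$
Gronwall's lemma gives
$$\sup_{t\le T,\ x}\|R_t(x)\|_m\lesssim\delta.\tag{16}$$

**(a)** We have
$$u_t-\widehat U_t=K_tu_0+\big(\mathcal N[\sigma(U)]_t-\sigma(U_t)\zeta_t\big)+R_t .$$
At lattice points and for $t\ge t_0$, the first term is $O(\epsilon^b)=O(\delta)$ by Lemma 3(iii). The other two are $O(\delta)$ by Lemma 5 and (16).

**(b)** The assumption on $\phi$ gives $\|(1-P_{h_j})\phi\|_{L^1}\lesssim\ell_j^\eta$. Pair (14) with $\phi$ and move each factor $1-P_{h_j}$ onto $\phi$. By (11), Lemma 6 and (5),
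$$\Big\|\int\phi M_t\,dy\Big\|_m\lesssim\sum_{j\le J}\ell_j^\eta\vartheta(\ell_j)\lesssim\delta .$$
Combine this with (16).

**(c)** Put $H=\varphi'(U)\sigma(U)$. Taylor's formula, (11) and part (a) give
$$E\varphi(u_t(x))-E\varphi(U_t(x))=E[H_t(x)\zeta_t(x)]+O(\delta).$$
By (12) and the moment bounds, $H$ satisfies the hypotheses of Lemma 5. Since $E\,\mathcal N[H]_t(x)=0$, that lemma gives $E[H_t(x)\zeta_t(x)]=O(\delta)$. $\square$

## 5. Proof of Theorem 2

**Step 1: reduction to two chaos kernels.** Let $\mathfrak H=L^2(\mathbb R_+;\mathcal H)$. Let $\mathcal V\subset\mathfrak H$ be the closed span of the integrands in (1), and let $\mathsf P$ be the orthogonal projection onto it.

Iterating the mild equation gives the Wiener chaos expansion $u_t(0)=1+\sum_{k\ge1}I_k(f_k)$, with symmetric kernels $f_k$. Conditioning on $\mathcal G$ replaces $f_k$ by $\mathsf P^{\otimes k}f_k$ [12, Chapter 4]. Since the range of $\mathsf P\otimes\mathsf P$ lies in that of $\mathsf P\otimes1$,
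$$\|u_t(0)-Y\|_2^2\ge D_1+2D_2,\qquad D_1=\|(1-\mathsf P)f_1\|^2,\quad D_2=\|((1-\mathsf P)\otimes1)f_2\|^2 .$$

Complexify $\mathfrak H$ and identify it with $L^2(\mathbb R_+\times\mathbb R^d)$ through $g\mapsto c_{d,\beta}^{1/2}|\xi|^{-\kappa}\hat g(s,\xi)$. The unitary map $g\mapsto\epsilon^{(\alpha-d)/2}g(\epsilon^\alpha s,\xi/\epsilon)$ sends $\mathcal V$ to a space of the same form for the lattice $\mathbb Z^d$. It sends $f_k$ to $\epsilon^{k\eta}$ times the kernel at time $\tau=t/\epsilon^\alpha$.

It therefore suffices to prove, for the unit lattice and large $\tau$, that
$$D_2\gtrsim\int_L^{\tau-1}v^{-d/\alpha}dv,\qquad\text{and}\qquad D_1\gtrsim1\ \text{ if all }g_i=0,\tag{17}$$
where $L$ is a constant and all constants are independent of $\tau,\phi_i,g_i$. Indeed, $\epsilon^{4\eta}$ times this integral is comparable to $r(\epsilon)^2$ in each of the three cases.

Up to positive constants, the kernels at time $\tau$ are
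$$f_1(s,\xi)=|\xi|^{-\kappa}e^{-\nu(\tau-s)|\xi|^\alpha}\qquad(s<\tau),$$
$$f_2(s,\xi;s',\xi')=|\xi|^{-\kappa}|\xi'|^{-\kappa}e^{-\nu(\tau-s')|\xi+\xi'|^\alpha}e^{-\nu(s'-s)|\xi|^\alpha}\qquad(s<s'<\tau).$$
For $s'<s<\tau$, $f_2$ is given by symmetry.

**Step 2: frequency fibres.** Let $n=2N+1$, and let $\mathbb B$ be the closed unit ball of $\mathbb R^d$. For $\theta\in\mathbb B$ put
$$\xi_j=\theta+(2\pi j,0,\dots,0),\qquad1\le j\le n.$$
Fix a time interval $I$. For $g\in\mathfrak H$ let $g^\theta=(g(\cdot,\xi_j))_{j\le n}\in L^2(I;\mathbb C^n)$. The $n$ translated balls are disjoint, so $\int_{\mathbb B}\|g^\theta\|^2d\theta\le\|g\|^2$.

Translation by $x\in\mathbb Z^d$ multiplies $g^\theta$ by the scalar $e^{-i\theta\cdot x}$. Hence the fibres of all the integrands in (1) lie in a closed subspace
$$\mathcal V_\theta=L^2(I;E_\theta)+G_\theta .$$
Here $E_\theta\subset\mathbb C^n$ is spanned by the fibres of the $\phi_i$, and $G_\theta$ is spanned by the $g_i^\theta$. Both have dimension at most $N$.

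Passing to almost everywhere convergent subsequences shows that each $g\in\mathcal V$ has $g^\theta\in\mathcal V_\theta$ for almost every $\theta$. Consequently
$$\operatorname{dist}(g,\mathcal V)^2\ge\int_{\mathbb B}\operatorname{dist}(g^\theta,\mathcal V_\theta)^2d\theta\qquad(g\in\mathfrak H).\tag{18}$$

**Step 3: the first chaos.** Suppose all $g_i=0$, and take $I=[\tau-1,\tau]$. For a unit vector $y\in\mathbb C^n$ orthogonal to $E_\theta$,
$$\operatorname{dist}(f_1^\theta,\mathcal V_\theta)^2\ge\int_0^1\Big|\sum_j y_j|\xi_j|^{-\kappa}e^{-\nu v|\xi_j|^\alpha}\Big|^2dv .$$
The numbers $|\xi_j|$ are distinct, so the exponentials are linearly independent. The right side is thus positive and continuous on the compact set $\{\theta\in\mathbb B,\ |y|=1\}$. By (18), $D_1\gtrsim1$.

**Step 4: the second chaos.** Take $I=[0,\tau-L]$, with $L\ge1$ to be chosen. Fix $\theta\in\mathbb B$, $s'\in[1,\tau-L]$ and $z$ with $|z|\le(\tau-s')^{-1/\alpha}\le1$. Define $v_j\in L^2(I;\mathbb C^n)$ by its components
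$$v_{ji}(s)=f_2(s,\xi_i;\,s',z-\xi_j).$$
All the numbers $|\xi_i|$ and $|z-\xi_j|$ lie in $[1,2\pi n+2]$.

- For $i=j$, the two frequencies sum to $z$. Restricting to $s\in[s'-1,s']$ gives $\|v_{jj}\|\ge c_n>0$, independently of $L$.
- For $i\ne j$, their sum has modulus at least $2\pi-1>1$, and $\tau-(s\vee s')\ge L$. So $|v_{ji}(s)|\le e^{-\nu L}e^{-\nu|s-s'|}$ and $\|v_{ji}\|\le\nu^{-1/2}e^{-\nu L}$.

Let $o_j$ have $j$-th component $v_{jj}/\|v_{jj}\|$ and all other components zero. These $n$ vectors are orthonormal. The squared norms of their projections onto $L^2(I;E_\theta)$ sum to $\dim E_\theta\le N$. The orthogonal complement of $L^2(I;E_\theta)$ in $\mathcal V_\theta$ has dimension at most $N$, so by Bessel's inequality it adds at most $N$. Therefore
$$\sum_j\operatorname{dist}(o_j,\mathcal V_\theta)^2\ge n-2N=1 .$$
For some $j$ it follows that
$$\operatorname{dist}(v_j,\mathcal V_\theta)\ge\frac{c_n}{\sqrt n}-\sqrt{n/\nu}\;e^{-\nu L}\ge\frac{c_n}{2\sqrt n},$$
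once $L$ is fixed large enough.

Now $D_2=\iint\operatorname{dist}(f_2(\cdot\,;s',\xi'),\mathcal V)^2\,ds'd\xi'$. Apply (18) and Tonelli's theorem. For each $\theta$, restrict $\xi'$ to the $n$ disjoint balls $\{z-\xi_j:|z|\le(\tau-s')^{-1/\alpha}\}$. This gives
$$D_2\gtrsim\int_{\mathbb B}d\theta\int_1^{\tau-L}ds'\int_{|z|\le(\tau-s')^{-1/\alpha}}dz\,\sum_j\operatorname{dist}(v_j,\mathcal V_\theta)^2\gtrsim\int_L^{\tau-1}v^{-d/\alpha}dv .$$
This proves (17) and the theorem. $\square$

## 6. Proof of Theorem 3

We work in case (B), so every point is admissible. Note that $\delta=o(\epsilon^\eta)$. The following lemma replaces the smoothness of $\sigma$.

**Lemma 8.** Fix $s>0$ and $y\in\mathbb R^d$. Almost surely on the event $\{\sigma(u_s(y))\ne0\}$, the function $\sigma$ is differentiable at $u_s(y)$.

*Proof.* Constants here may depend on $s$. For $0<h<s/2$ put $\lambda=h^{\eta/\alpha}$, $v=u_s(y)$ and $v'=u_{s-h}(y)$. In the mild equation, replace $\sigma(u)$ by $\sigma(v')$ on $[s-h,s]$. This gives
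$$v=Y+\sigma(v')\Gamma+\mathcal E .$$
Here $Y$ is determined by the noise up to time $s-h$. The variable $\Gamma$ is a centred Gaussian independent of that noise, with variance $\int_0^h\|p_t\|_{\mathcal H}^2dt=2c_1\lambda^2$ for a constant $c_1>0$. By (10), Lemma 1(i) and (3), $\|v-v'\|_2\lesssim\lambda$ and $\|\mathcal E\|_2\lesssim\lambda^2$.

The function $\chi=\min(1,\sigma^4)$ is Lipschitz. For $\xi\in\mathbb R\setminus\{0\}$,
$$|E[\chi(v)e^{i\xi v}]|\lesssim\lambda+|\xi|\lambda^2+E\big[\chi(v')e^{-c_1\xi^2\lambda^2\sigma(v')^2}\big]\lesssim\lambda+|\xi|\lambda^2+(|\xi|\lambda)^{-4}.$$
For large $|\xi|$, choose $\lambda=|\xi|^{-4/5}$. The bound becomes $O(|\xi|^{-3/5})$, which is square integrable at infinity. So the measure $\chi\cdot\operatorname{Law}(v)$ has a density. Since $\sigma$ is differentiable Lebesgue almost everywhere, the lemma follows. $\square$

**Part (a).** By Lemmas 3(iii), 4 and 5, for fixed $s>0$ and $y$,
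$$M_s(y)=\sigma(U_s(y))\zeta_s(y)+o(\epsilon^\eta)=\sigma(u_s(y))\zeta_s(y)+o(\epsilon^\eta)\quad\text{in every }L^m.\tag{19}$$
Let $\epsilon\to0$ along an arbitrary sequence, and put $\Lambda_t(x)=\limsup\epsilon^{-\eta}\|R_t(x)\|_m$. This function is bounded by (11). It remains to prove that $\Lambda=0$.

For $n\ge1$ set
$$A^n_s(y)=n\big(\sigma(u_s(y)+1/n)-\sigma(u_s(y))\big)1_{s\ge1/n},\qquad E^n=\sigma(u)-\sigma(u-M)-A^nM .$$
Then $|A^n|\le\operatorname{Lip}\sigma$ and $|E^n|\le2\operatorname{Lip}\sigma\,|M|$. Since $U=u-M-R$,
$$|\sigma(u)-\sigma(U)-A^nM|\le|E^n|+\operatorname{Lip}\sigma\,|R|.\tag{20}$$
For fixed $n$, Lemma 7 applies to $A=\omega A^n$, by (10). Hence $\|\mathcal I[A^nM]_t(x)\|_m\le C_n\delta=o(\epsilon^\eta)$.

Fix $(s,y)$ with $s>0$, and let $\Omega'=\{\sigma(u_s(y))\ne0\}$. By (19), $E^n1_{\Omega\setminus\Omega'}=o(\epsilon^\eta)$ in $L^m$. On $\Omega'$, Lemma 8 gives
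$$E^n=(\sigma'(u)-A^n+\Theta_\epsilon)M,$$
where $\Theta_\epsilon$ is bounded and tends to zero in probability, because $M$ does. By Hölder's inequality and (11),
$$\limsup_{\epsilon\to0}\epsilon^{-\eta}\|E^n_s(y)\|_m\lesssim\omega(s)\lambda_n(s,y),\qquad\lambda_n(s,y):=\|(\sigma'(u_s(y))-A^n_s(y))1_{\Omega'}\|_{2m}.$$
The functions $\lambda_n$ are uniformly bounded, and they tend to zero pointwise by Lemma 8.

Insert (20) into the definition of $R$ and use the last bound in (6). By (11) and (13), the reverse Fatou lemma applies. It gives
$$\Lambda_t(x)^2\le C\int_0^t\big\|p_{t-s}(x-\cdot)\big(\Lambda_s+\omega(s)\lambda_n(s,\cdot)\big)\big\|_{\mathcal H}^2ds,$$
with $C$ independent of $n$. Let $n\to\infty$ by dominated convergence. Iterating the resulting homogeneous inequality yields
$$\Lambda_t(x)^2\le\frac{C_1^{k+1}\,t^{2k\eta/\alpha}}{\Gamma(1+2k\eta/\alpha)}\qquad\text{for all }k .$$
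So $\Lambda=0$, which proves (a).

**The constants.** Lemma 3(i) and (3) show that $\sup c<\infty$ and that the integral defining $c$ converges uniformly in $\theta$. For $\epsilon=1$ we have $q_s(\theta,\cdot)\in\mathcal S$, so the integrand defining $c_*$ is at most the one defining $c$.

Let $\mathcal P$ be the closed subspace of $L^2(|\xi|^{-2\kappa}d\xi)$ consisting of those $v$ for which $|\xi_1\cdots\xi_d|\,v(\xi)$ is $2\pi\mathbb Z^d$-periodic. The Fourier transform of the unit cell is $\prod_i2\sin(\xi_i/2)/\xi_i$, so $|\hat g|\in\mathcal P$ for every $g\in\mathcal S$. On the other hand, $e^{-\nu s|\xi|^\alpha}\notin\mathcal P$. Thus
$$\operatorname{dist}_{\mathcal H}(p_s(\theta-\cdot),\mathcal S)\ge c_{d,\beta}^{1/2}\operatorname{dist}(e^{-\nu s|\xi|^\alpha},\mathcal P)>0 .$$
This bound does not depend on $\theta$, so $\inf c_*>0$.

**Part (b).** Let $h=\epsilon^{\alpha/2}$, and let $\zeta'$ be the part of $\zeta_t(x)$ coming from $[t-h,t]$. Lemma 3(i) and (3) give
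$$\|\zeta_t(x)-\zeta'\|_m\lesssim\vartheta(\sqrt\epsilon)=o(\epsilon^\eta).$$
Together with (a), (10) and (11), this yields
$$u_t(x)-U_t(x)=\sigma(u_{t-h}(x))\,\zeta'+o(\epsilon^\eta)\quad\text{in every }L^m .$$
The two factors on the right are independent. The first converges to $\sigma(u_t(x))$ in every $L^m$. The second is a centred Gaussian whose variance is, by scaling,
$$\epsilon^{2\eta}\int_0^{h/\epsilon^\alpha}\|k^1_s(x/\epsilon,\cdot)\|_{\mathcal H}^2ds=\epsilon^{2\eta}\big(c(x/\epsilon)^2+o(1)\big).$$
This proves (b).

**Part (c).** Put $\zeta^\perp=\zeta_t(x)-E[\zeta_t(x)\mid\mathcal B_\epsilon]$. Since $U$ is $\mathcal B_\epsilon$-measurable, part (a) gives
$$u_t(x)-E[u_t(x)\mid\mathcal B_\epsilon]=\sigma(U_t(x))\,\zeta^\perp+o(\epsilon^\eta)\quad\text{in }L^2 .$$
By joint Gaussianity, $\zeta^\perp$ is independent of $\mathcal B_\epsilon$. Conditioning a Wiener integral on $\mathcal B_\epsilon$ projects its integrand, at each time, onto the closed span of the cell indicators. This span contains $q_s(x,\cdot)$. Hence, by scaling,
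$$\operatorname{Var}\zeta^\perp=\epsilon^{2\eta}\int_0^{t/\epsilon^\alpha}\operatorname{dist}_{\mathcal H}\big(p_s(x/\epsilon-\cdot),\mathcal S\big)^2ds=\epsilon^{2\eta}\big(c_*(x/\epsilon)^2+o(1)\big).$$
Finally, $\|\sigma(U_t(x))\|_2\to\|\sigma(u_t(x))\|_2$ by (11). This proves (c). $\square$

## References

1. L. Anzeletti, M. Gerencsér, H. Kremp, *Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise*, arXiv:2608.28727.
2. R. M. Blumenthal, R. K. Getoor, *Some theorems on stable processes*, Trans. Amer. Math. Soc. 95 (1960).
3. C.-E. Bréhier, D. Cohen, L. Quer-Sardanyons, J. Ulander, *Analysis of an exponential integrator for stochastic PDEs driven by Riesz noise*, arXiv:2602.17348.
4. L. Chen, K. Kim, *Stochastic comparisons for stochastic heat equation*, arXiv:1912.05350.
5. R. C. Dalang, *Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s*, Electron. J. Probab. 4 (1999).
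6. A. M. Davie, J. G. Gaines, *Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations*, Math. Comp. 70 (2001).
7. M. Foondun, M. Joseph, S.-T. Li, *An approximation result for a class of stochastic heat equations with colored noise*, arXiv:1611.06829.
8. M. Foondun, D. Khoshnevisan, P. Mahboubi, *Analysis of the gradient of the solution to a stochastic heat equation via fractional Brownian motion*, Stoch. PDE Anal. Comp. 3 (2015).
9. N. Fournier, J. Printems, *Absolute continuity for some one-dimensional processes*, Bernoulli 16 (2010).
10. M. Gerencsér, H. Singh, *Strong convergence of parabolic rate 1 of discretisations of stochastic Allen–Cahn-type equations*, Trans. Amer. Math. Soc. 377 (2024).
11. J. Hong, D. Jin, X. Wang, *Asymptotic error distribution of numerical methods for parabolic SPDEs with multiplicative noise*, arXiv:2511.05251.
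12. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
13. M. Joseph, D. Khoshnevisan, C. Mueller, *Strong invariance and noise-comparison principles for some parabolic stochastic PDEs*, arXiv:1404.6911.
14. A. Millet, P.-L. Morien, *On implicit and explicit discretization schemes for parabolic SPDEs in any dimension*, Stochastic Process. Appl. 115 (2005).
15. R. Wang, *Analysis of the gradient for the stochastic fractional heat equation with spatially-colored noise in $\mathbb R^d$*, arXiv:2210.11772.
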